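\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cala}{\mathcal A}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\calf}{\mathcal F}
\newcommand{\calh}{\mathcal H}
\newcommand{\calp}{\mathcal P}
\newcommand{\calq}{\mathcal Q}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\m}{^{-1}}

\title{Invariant peripheral structures and residual properties of outer automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the whole group $\Out(G)$ is residually finite if $G$ is finitely generated, one-ended, and hyperbolic relative to proper residually finite subgroups. Automorphisms are not required to respect the peripheral subgroups: we prove that every peripheral structure on a finitely generated group has an $\Aut(G)$-invariant refinement. One-endedness may be replaced by a condition on the centralizers of the finite subgroups over which $G$ splits, and for virtually torsion-free hyperbolic groups this condition is necessary and sufficient. The same statements hold for virtual residual $p$-finiteness.
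\end{abstract}

\maketitle

\section{Introduction}

Let $\calc$ be either the class of all finite groups or the class of finite $p$-groups, for a prime $p$. A group is \emph{residually $\calc$} if each non-trivial element survives in some quotient belonging to $\calc$. It is \emph{virtually residually $\calc$} if this holds for a subgroup of finite index. For the first choice of $\calc$, both terms simply mean residually finite.

When $G$ is finitely generated, virtual residual $\calc$-ness passes from $G$ to $\Aut(G)$ \cite{Bau,Lub}. It does not pass to $\Out(G)$ in general \cite{BW}, but it does if $G$ has infinitely many ends (\cite[Thm.~1.5]{MO}, \cite[Thm.~1.6]{LM}).

The results closest to ours are due to Levitt and Minasyan. Suppose that $G$ is hyperbolic relative to a family $\calp$ of proper finitely generated residually finite subgroups, and one-ended relative to $\calp$. They prove that the subgroup $\Out(G;\calp)$ preserving the peripheral structure is residually finite \cite[Thm.~1.3]{LM}. They also prove that $\Out(G)$ is virtually residually $p$-finite when $G$ is virtually a one-ended toral relatively hyperbolic group. Other known criteria, such as those of \cite{Gro,AMS}, use finite quotients of $G$ itself. These may be lacking, since there are hyperbolic groups which are not residually finite \cite{OAI}.

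Our main theorem has the following special case.

\begin{cor}\label{oneend}
Let $G$ be finitely generated, one-ended, and hyperbolic relative to proper subgroups $P_1,\dots,P_k$. If every $P_i$ is residually finite, so is $\Out(G)$. If every $P_i$ is virtually residually $p$-finite, so is $\Out(G)$.
\end{cor}

The first assertion follows from \cite{LM} when no $P_i$ is itself relatively hyperbolic, for then $\Out(G;\calp)$ has finite index. One cannot reduce to that case, because the process of refining a peripheral structure need not terminate. This happens for Dunwoody's inaccessible group \cite{BDM}, and inaccessible groups can be residually $p$-finite \cite{Wil}. We show that an invariant refinement exists nevertheless.

\begin{thm}\label{inv}
Let $G$ be finitely generated and hyperbolic relative to a finite family $\calp$. Then $G$ is hyperbolic relative to a finite family $\calq$ of finitely generated subgroups, each conjugate into a member of $\calp$, such that every automorphism of $G$ permutes the conjugacy classes of the members of $\calq$.
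\end{thm}

The general form of Corollary~\ref{oneend} allows any number of ends.

\begin{thm}\label{main}
Let $G$ be finitely generated and hyperbolic relative to a finite family $\calp$ of proper, virtually residually $\calc$ subgroups.
\begin{enumerate}
\item If the centralizer $Z_G(F)$ is finitely generated and virtually residually $\calc$ for every finite subgroup $F$ over which $G$ splits, then $\Out(G)$ is virtually residually $\calc$.
\item If this holds for every finite $F$ over which $G$ splits relative to $\calp$, then $\Out(G;\calp)$ is virtually residually $\calc$.
\end{enumerate}
\end{thm}

The residual finiteness theorem of Levitt and Minasyan is the case of (2) in which there is no such $F$. The assumption on the peripheral subgroups cannot be dropped, by \cite[Example~1.4]{LM}.

\begin{cor}\label{cors}
Let $G$ be finitely generated and hyperbolic relative to proper subgroups $P_1,\dots,P_k$.
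\begin{enumerate}
\item If $G$ is virtually residually $\calc$, so is $\Out(G)$.
\item If $G$ is one-ended and the $P_i$'s are virtually polycyclic, then $\Out(G)$ is virtually residually $p$-finite for every $p$, hence virtually torsion-free. This applies to all one-ended hyperbolic groups.
\item If $G$ is not virtually cyclic, then $\Aut(G)$ is acylindrically hyperbolic.
\end{enumerate}
\end{cor}

Assertion (3) combines Theorem~\ref{inv} with a theorem of Genevois and Horbez \cite{GeH} about automorphisms preserving $\calp$. Our next result says that the condition on centralizers is the right one.

\begin{thm}\label{sharp}
Let $G$ be either a virtually torsion-free hyperbolic group, or a finitely generated torsion-free group which is hyperbolic relative to proper virtually residually $\calc$ subgroups. Then $\Out(G)$ is virtually residually $\calc$ if and only if $Z_G(F)$ is virtually residually $\calc$ for every finite subgroup $F$ over which $G$ splits.

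For torsion-free $G$, this says that $G$ is one-ended or virtually residually $\calc$.
\end{thm}

With arbitrary torsion we obtain necessity only up to finite kernels (see Subsection~\ref{conv}). We also do not know whether finite generation of the centralizers is needed in Theorem~\ref{main}.

\begin{example}
By \cite{OAI} and Grushko's theorem, there is a one-ended torsion-free hyperbolic group $H$ which is not residually finite. Let $\langle h\rangle\leqslant H$ be maximal cyclic, and let $L$ be the amalgam of $H$ with the orbifold group $\langle a,b,q\mid q^2\rangle$ along $h=[a,b]q$. Then $L$ is hyperbolic and one-ended. The hyperbolic group $G=L*_{\langle q\rangle}L$ has infinitely many ends and is not residually finite, so the results quoted above do not apply. Up to conjugacy, the only finite group over which it splits is $\langle q\rangle$, and this group is its own centralizer. Thus $\Out(G)$ is virtually residually $p$-finite for all $p$.
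\end{example}

Theorem~\ref{inv} is proved in Section~\ref{sinv}. We apply the acylindrical JSJ theory of Guirardel and Levitt \cite{GL3} to the subgroups which are elementary for all images of $\calp$ at once. The main task is to control automorphisms of rigid vertex groups, and this requires two successive limits. The first produces a splitting for each finite set of images of $\calp$. The second turns these splittings into one which contradicts rigidity. Limits of actions are analyzed by the usual methods of Bestvina, Paulin, Rips and Sela, in the form given in \cite{Gui,GrH}.

Section~\ref{scrit}, which is independent of Section~\ref{sinv}, gives a criterion for a group of outer automorphisms to embed in a virtually pro-$\calc$ group. We borrow from \cite{LM} the idea of discarding rigid vertex groups and of recording twists in a semidirect product (see also \cite{BJ,Lev}). In Section~\ref{sconc} we apply the criterion to a graph built from the Stallings--Dunwoody and JSJ decompositions.

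\section{Relatively hyperbolic groups}\label{prel}

We write $\tau_g$ for the automorphism $x\mapsto gxg\m$, and $G_c$ for the stabilizer of a vertex or edge $c$. Groups act on simplicial trees without inversion. A non-principal ultrafilter $\omega$ on $\mathbb N$ is fixed throughout, and ``almost all'' refers to $\omega$.

\subsection{Peripheral structures}

Let $G$ be finitely generated. A \emph{peripheral structure} is a union $\calp$ of finitely many conjugacy classes of subgroups such that $G$ is hyperbolic relative to a set of representatives. We allow $\calp=\emptyset$ and $\calp=\{G\}$. We denote by $\Aut(G;\calp)$ the stabilizer of $\calp$, and by $\Out(G;\calp)$ its image in $\Out(G)$. A subgroup is \emph{parabolic} if it lies in a member of $\calp$, and \emph{elementary} if it is parabolic or virtually cyclic (possibly finite). We use the following standard facts.

\begin{enumerate}
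\item[(R1)] Members of $\calp$ are finitely generated, undistorted and almost malnormal \cite{Os1}. A subgroup containing no non-abelian free group is elementary.
\item[(R2)] If $K\leqslant G$ is finitely generated and undistorted, the infinite groups $K\cap P$, $P\in\calp$, form a peripheral structure on $K$ \cite[Thms.~1.5 and 9.1]{Hru}. Replacing each member of $\calp$, equivariantly, by the members of a peripheral structure on it gives a peripheral structure on $G$ \cite[Cor.~1.14]{DS}. In particular, virtually cyclic members may be deleted, and the infinite intersections $P\cap P'$ of members of two structures form a structure (compare \cite{MOY}).
\item[(R3)] One may add to $\calp$ finitely many conjugacy classes of finite subgroups, or of infinite non-parabolic maximal virtually cyclic subgroups \cite{Os2}.
\item[(R4)] Suppose that the members of $\calp$ are infinite. Outside finitely many conjugacy classes, finite subgroups have parabolic normalizers. Any elementary subgroup of sufficiently large (or infinite) order lies in a unique maximal elementary subgroup. See \cite[Lemma~3.1]{GL2} and its proof.
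\item[(R5)] If $G$ splits over finite groups, it is hyperbolic relative to the vertex groups. More generally, let $G$ act cocompactly on a bipartite tree with vertex set $V_0\sqcup V_1$ and finitely generated edge stabilizers. If $G_v$ is hyperbolic relative to its incident edge groups for each $v\in V_0$, then $G$ is hyperbolic relative to the stabilizers of vertices of $V_1$ \cite{Dah,Os3}.
\end{enumerate}

Fix an integer $M\ge1$, and call a set \emph{large} if it has more than $M$ elements. A peripheral structure is an \emph{$M$-structure} if:
\begin{itemize}
\item its members are large maximal elementary subgroups;
\item every large finite subgroup is parabolic;
\item every large elementary subgroup lies in a unique maximal elementary subgroup.
\end{itemize}
By (R4), a structure with infinite members is an $M$-structure once $M$ is big enough. In an $M$-structure, large maximal elementary subgroups are self-normalizing by (R1), and distinct ones meet in at most $M$ elements.

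We write $\calp|_K$ for the family of large groups $K\cap P$, and $\calp\wedge\calp'$ for the family of large groups $P\cap P'$, where $P\in\calp$ and $P'\in\calp'$.

\begin{lem}\label{meet}
If $\calp,\calp'$ are $M$-structures, so is $\calp\wedge\calp'$, and a subgroup is elementary for it if and only if it is elementary for both $\calp$ and $\calp'$. If $K$ is finitely generated and undistorted, then $\calp|_K$ is an $M$-structure on $K$.
\end{lem}

\begin{proof}
The infinite members of $\calp\wedge\calp'$ form a peripheral structure by (R2). A finite member lies in no other member, so there are finitely many conjugacy classes of them by (R4), and (R3) lets us add them. The description of elementary subgroups is immediate. It shows that the unique maximal elementary subgroup containing a large elementary $H$ is the intersection of those given by $\calp$ and $\calp'$. The remaining conditions follow, and the proof for $\calp|_K$ is the same.
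\end{proof}

\subsection{The coned-off graph}

Let $K$ be the coned-off Cayley graph of an $M$-structure on $G$. It is hyperbolic and \emph{fine}: each edge lies in finitely many circuits of any given length \cite{Bow,Hru}. The action of $G$ is acylindrical \cite[Prop.~5.2]{Os4}, and it is free and cofinite on oriented edges. The non-trivial vertex stabilizers are the members of the structure, and a large subset of $G$ fixes at most one vertex.

\begin{lem}\label{rot}
There is $B$ such that, if a large set $Z\subset G$ fixes a vertex $u$ of $K$, then for every vertex $y$ some $h\in Z$ satisfies $d(y,hy)\ge 2d(y,u)-B$.
\end{lem}

\begin{proof}
Let $\delta\ge1$ be an integer such that geodesic triangles are $\delta$-thin, and let $\gamma$ be a geodesic from $u$ to $y$. Suppose that $d(y,hy)\le 2d(y,u)-2L$ for all $h\in Z$. Then $d(\gamma(t),h\gamma(t))\le\delta$ for $t\le L$. We shall bound $L$.

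For $\delta\le j<L-\delta$, let $e_j$ be the oriented edge from $\gamma(j)$ to $\gamma(j+1)$. Going through $\gamma(j-\delta)$, we join $\gamma(j)$ to $h\gamma(j)$ by a path of length at most $3\delta$ inside the ball of radius $j$ about $u$. Going through $\gamma(j+1+\delta)$, we join $\gamma(j+1)$ to $h\gamma(j+1)$ by a path of length at most $3\delta$ outside this ball. Hence $e_j$ and $he_j$ are equal or lie in a common circuit of length at most $6\delta+2$.

Write $e_j=g_j\varepsilon_j$, with $\varepsilon_j$ in a finite set of orbit representatives. By fineness, $g_j\m Zg_j$ lies in a finite set depending only on $K$. If $L$ exceeds a constant depending only on $K$, there are $i<j$ with $\varepsilon_i=\varepsilon_j$ and $g_i\m Zg_i=g_j\m Zg_j$. Then $g_jg_i\m$ normalizes $Z$, so it fixes $u$. But it sends $e_i$ to $e_j$, which is further from $u$, a contradiction.
\end{proof}

The ultrapower $G^*$ of $G$ acts on the ultrapower $K^*$ of $K$, a graph containing $K$. We call the translates $gK$, $g\in G^*$, the \emph{pieces}. Let $\mathcal S$ be the bipartite graph joining each vertex of $K^*$ to the pieces containing it. Following \cite{GL3}, we say that an action on a tree is \emph{$(2,M)$-acylindrical} if segments of length $3$ have stabilizers of order at most $M$.

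\begin{lem}\label{forest}
The stabilizer of the piece $K$ in $G^*$ is $G$. The graph $\mathcal S$ is a forest whose components correspond to those of $K^*$, and segments of length $3$ in $\mathcal S$ have stabilizers of order at most $M$.
\end{lem}

\begin{proof}
Since $G$ acts cofinitely, every vertex and every edge of $K^*$ lies in a piece. If $g=(g_n)$ maps an oriented edge of $K$ into $K$, then $g_n$ is constant for almost all $n$ by freeness, so $g\in G$. Thus the stabilizer of $K$ is $G$, and the pieces partition the edges.

By fineness, a circuit of $K^*$ containing an edge of $K$ lies in $K$. So every circuit lies in one piece. A circuit of $\mathcal S$ would give a closed path in $K^*$ made of at least two non-trivial simple arcs lying in distinct pieces. This path repeats no edge, so it is an edge-disjoint union of circuits. Each of the arcs would then be a union of circuits, which is absurd.

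Finally, a segment of length $3$ contains two vertices of $K^*$, and their common stabilizer is an ultraproduct of groups of order at most $M$.
\end{proof}

\section{Invariant peripheral structures}\label{sinv}

Most of this section is devoted to the following statement.

\begin{prop}\label{key}
Let $\calp$ be an $M$-structure on a finitely generated group $G$ which splits over no group of order at most $2M$. Let $\cala$ be the family of subgroups which are elementary for $\alpha(\calp)$ for every $\alpha\in\Aut(G)$. Then the maximal members of $\cala$ which are not virtually cyclic form a peripheral structure.
\end{prop}

We may assume $G\notin\cala$. Enumerate $\Aut(G)$ as $\beta_1,\beta_2,\dots$, and set
$$\calp_k=\beta_1(\calp)\wedge\dots\wedge\beta_k(\calp).$$
Let $\calh\subset\cala$ be the family of large subgroups which are parabolic for every $\calp_k$. Both $\cala$ and $\calh$ are $\Aut(G)$-invariant. The family $\cala$ contains all subgroups with no non-abelian free subgroup. The family $\calh$ contains all large finite subgroups, and all members of $\cala$ which are not virtually cyclic.

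A large $H\in\cala$ lies in a unique maximal member $\hat H$ of $\cala$, namely the intersection over $k$ of the maximal $\calp_k$-elementary subgroups containing $H$. The group $\hat H$ is self-normalizing, and it belongs to $\calh$ if $H$ does. It follows from uniqueness that a subgroup belongs to $\cala$ as soon as all its finitely generated subgroups do.

\subsection{An invariant tree}\label{invtree}

An \emph{$(\cala,\calh)$-tree} is a minimal $G$-tree with edge stabilizers in $\cala$ in which all members of $\calh$ are elliptic. By our assumption on $G$, its edge stabilizers are large. Moreover each $\hat G_e$ is elliptic, since it belongs to $\calh$ or contains $G_e$ with finite index. Hence the edges $f$ with $\hat G_f=\hat G_e$ form a subtree, and we may form the tree of cylinders \cite{GL1}.

The vertices of this new tree correspond to the vertex stabilizers $G_v\notin\cala$ and to the groups $\hat G_e$. Two such vertices are adjacent when they are of different kinds and $G_v\cap\hat G_e$ is large. The tree of cylinders is an $(\cala,\calh)$-tree with the same elliptic subgroups as the original one, and it depends only on these elliptic subgroups \cite{GL1}. Two edges at a vertex with $G_v\notin\cala$ have a common stabilizer of order at most $M$, so the tree is $(2,M)$-acylindrical.

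We now use the uniform acylindricity theorem of \cite[Section~8.1]{GL3}. It applies when:
\begin{itemize}
\item $\cala$ contains the virtually cyclic subgroups;
\item no member of $\cala$ acts irreducibly on an $(\cala,\calh)$-tree;
\item every $(\cala,\calh)$-tree has the same elliptic subgroups as a $(2,M)$-acylindrical one.
\end{itemize}
Its conclusion is that JSJ trees over $\cala$ relative to $\calh$ exist, and that their flexible vertices are QH with finite fiber. All three conditions hold here.

All JSJ trees have the same elliptic subgroups, so they have a common tree of cylinders $T$ (a point if the JSJ tree is a point). The group $\Aut(G)$ acts on $T$, and a vertex $v$ is of one of three types:
\begin{itemize}
\item \emph{elementary}: $G_v$ is a maximal member of $\cala$;
\item \emph{rigid}: $G_v\notin\cala$, and $G_v$ is elliptic in every $(\cala,\calh)$-tree;
\item \emph{QH}: $G_v$ maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold, and those of its subgroups which belong to $\calh$, hence those which belong to $\cala$, are virtually cyclic.
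\end{itemize}

\subsection{Limits of actions}

Fix a rigid vertex $v$ and write $R=G_v$. Let $D_1,\dots,D_m$ be stabilizers of representatives of the $R$-orbits of edges at $v$. We do not know at this stage that $R$ is finitely generated, but it is generated by the $D_i$'s and a finite set $X$ \cite[Lemma~1.11]{Gui}. We choose $X$ so that each $X\cap D_i$ is large.

Let $\calh_R$ consist of the stabilizers of edges at $v$ and of the members of $\calh$ contained in $R$. A splitting of $R$ relative to the $D_i$'s can be used to refine $T$, so:
\begin{enumerate}
\item[(a)] $R$ does not split over a group of order at most $M$ relative to the $D_i$'s;
\item[(b)] if $R$ acts on a simplicial tree with edge stabilizers in $\cala$, and the members of $\calh_R$ are elliptic, then $R$ fixes a point.
\end{enumerate}

\begin{lem}\label{bounded}
Let $R$ act on connected graphs $Y_n$, $n\in\mathbb N$. Assume that:
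\begin{enumerate}
\item the graphs are uniformly hyperbolic, and the actions are uniformly acylindrical;
\item each member of $\calh_R$ fixes a vertex in each $Y_n$;
\item the conclusion of Lemma~\ref{rot} holds in each $Y_n$, for large subsets of $R$, with $B$ independent of $n$.
\end{enumerate}
Then $R$ preserves a component of the ultraproduct of the $Y_n$'s, and each member of $\calh_R$ fixes a vertex of this component.
\end{lem}

\begin{proof}
Let $o_n$ be a vertex minimizing $\max_{s\in X}d(y,sy)$, and let $\lambda_n$ be this minimum. By (2) and (3), $D_i$ fixes a vertex within $(\lambda_n+B)/2$ of $o_n$. Therefore $d(o_n,ro_n)=O(\lambda_n+1)$ for each $r\in R$. Using (3) again, each $H\in\calh_R$ fixes a vertex at distance $O(\lambda_n+1)$ from $o_n$. So it suffices to rule out $\lim_\omega\lambda_n=\infty$.

In that case $R$ acts on the ultralimit of the spaces $(Y_n,o_n,d/\lambda_n)$. This is an $\mathbb R$-tree in which $X$ has no common fixed point. Let $Y$ be its minimal subtree. Each $H\in\calh_R$ fixes a point of the ultralimit, and by (3) this is the only point fixed by any large finite subset of $H$. A finitely generated elliptic group has a fixed point in every invariant subtree, so this point lies in $Y$.

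We now study arc stabilizers, by the usual argument (see \cite[Section~4]{GrH}). Let geodesics $\gamma_n$ converge to an arc $I$. For almost all $n$, an element fixing $I$ acts on the middle third of $\gamma_n$ as a translation along $\gamma_n$, up to an error depending only on the hyperbolicity constant. The amount of translation is uniformly bounded for a commutator of two such elements. It is also uniformly bounded for an element fixing a tripod of which $I$ is a leg. By acylindricity, an arc stabilizer therefore contains only finitely many commutators, and tripod stabilizers are finite. In particular, arc stabilizers have no non-abelian free subgroup and belong to $\cala$.

Suppose that $I$ is unstable, so that some $g$ fixes a subarc $J$ but moves an endpoint $y$ of $I$. Since the stabilizer of $J$ has finitely many commutators, the centralizer of $g$ in the stabilizer of $I$ has finite index. This centralizer fixes the tripod spanned by $J$, $y$ and $gy$. So the stabilizer of $I$ is finite. Large finite subgroups of $R$ belong to $\calh_R$, hence fix no arc. Thus stabilizers of tripods and of unstable arcs have order at most $M$.

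We can now apply Guirardel's theorem \cite[Thm.~5.1]{Gui} to $R$, which is finitely generated relative to the elliptic subgroups $D_i$. It says that either $R$ splits relative to the $D_i$'s over the stabilizer of a tripod or of an unstable arc, or $Y$ is a graph of actions whose vertex actions $R_w\curvearrowright Y_w$ are simplicial, axial, or of Seifert type. The first alternative contradicts (a). We examine a non-degenerate $Y_w$.

If $Y_w$ is axial, it is a line on which $R_w$ acts with dense orbits. Then $R_w$ has no non-abelian free subgroup and is not virtually cyclic. So $R_w\in\calh_R$ is elliptic, which is absurd.

If $Y_w$ is simplicial, it contains an open arc with no branch point of $Y$. Collapsing the complement of the orbit of a suitable such arc gives a non-trivial simplicial $R$-tree. Its edge stabilizers are arc stabilizers of $Y$, and point stabilizers of $Y$ are elliptic in it. This contradicts (b).

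If $Y_w$ is of Seifert type, then modulo its kernel the action is dual to an arational measured foliation on a compact $2$-orbifold. The kernel fixes a tripod, so it is finite. An essential simple closed $1$-suborbifold splits $R_w$ over a virtually cyclic group. Point stabilizers of $Y_w$ are finite or map into boundary subgroups, so they are elliptic in this splitting. It therefore extends to a splitting of $R$ in which all point stabilizers of $Y$ are elliptic, again contradicting (b).
\end{proof}

\subsection{Controlling the rigid vertices}

Let $A_v$ be the stabilizer of $v$ in $\Aut(G)$. It preserves $R$ and $\calh_R$.

\begin{lem}\label{finorb}
For any finite $X\subset R$, there are only finitely many restrictions $\alpha|_X$, $\alpha\in A_v$, up to conjugation in $G$.
\end{lem}

\begin{proof}
Suppose that $\alpha_n\in A_v$ have pairwise non-conjugate restrictions to $X$. We may enlarge $X$ so that it is as in the previous subsection.

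\emph{The first limit.} Take any $k$ so big that $R$ is not $\calp_k$-elementary. Consider the stabilizers of elementary vertices of $T$ which are not $\calp_k$-parabolic. They are infinite maximal virtually cyclic subgroups, so by (R3) we may add them to $\calp_k$. We get an $M$-structure with the same elementary subgroups as $\calp_k$, for which every member of $\calh_R$ is parabolic. Let $K$ be its coned-off graph.

Let $Y_n$ be $K$ with $r\in R$ acting as $\alpha_n(r)$. Lemma~\ref{bounded} applies, thanks to Lemma~\ref{rot}. So $R$, embedded in $G^*$ by $r\mapsto(\alpha_n(r))$, preserves a component of $K^*$. By Lemma~\ref{forest} it acts on a $(2,M)$-acylindrical tree $S_k$ in which the members of $\calh_R$ are elliptic. For a finite set $Z\subset R$ we have:
\begin{enumerate}
\item[(i)] if $Z$ fixes a piece, the restrictions $\alpha_n|_Z$ are all conjugate for $n$ in some set belonging to $\omega$;
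\item[(ii)] if $Z$ fixes a vertex of $K^*$, then $\alpha_n(Z)$ fixes a vertex of $K$ for almost all $n$.
\end{enumerate}

The set $X$ fixes no piece, by (i). Suppose that $\alpha_n(X)$ fixes a vertex $u$ of $K$. The group $\alpha_n(D_i)$ fixes a vertex, which must be $u$ because $X\cap D_i$ is large. Then $\alpha_n(R)=R$ fixes $u$, contrary to the choice of $k$. So by (ii), $X$ fixes no vertex of $S_k$.

\emph{The second limit.} The trees $S_k$ also satisfy the hypotheses of Lemma~\ref{bounded}. Indeed, $(2,M)$-acylindricity gives (3) with $B=4$. It also gives (1): an element moving two distant points by at most $\rho$ sends a segment of length $3$ in the middle of the geodesic between them to one of $2\rho+1$ segments.

We obtain an $R$-invariant component $S$ of the ultraproduct of the $S_k$'s. It is a simplicial tree in which the members of $\calh_R$ are elliptic and $X$ has no fixed vertex. To contradict (b), it remains to show that $\langle Z\rangle\in\cala$ whenever a finite set $Z$ fixes an edge of $S$.

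Such a $Z$ fixes an edge of $S_k$, that is, a piece and a vertex of $K^*$, for infinitely many $k$. Applying (i) to one such $k$, we find $n_0$ such that $\alpha_n|_Z$ is conjugate to $\alpha_{n_0}|_Z$ for almost all $n$. By (ii), $\alpha_{n_0}(\langle Z\rangle)$ is then $\calp_k$-elementary for infinitely many $k$. So it belongs to $\cala$, and so does $\langle Z\rangle$.
\end{proof}

\begin{lem}\label{stab}
There is $k$ such that every large $\calp_k$-parabolic subgroup fixing a rigid vertex of $T$ belongs to $\calh$.
\end{lem}

\begin{proof}
There are finitely many orbits of vertices, so it suffices to show that only finitely many families $\alpha(\calp)|_R$ occur as $\alpha$ ranges over $\Aut(G)$. Since $A_v\Inn(G)$ has finite index, it is enough to show that $\calp'|_R$ has finite $A_v$-orbit when $\calp'$ is any one image of $\calp$.

Let $P\in\calp'$. Edge stabilizers of $T$ are $\calp'$-elementary, so $P\cap G_e$ equals $G_e$ whenever it is large. Being finitely generated, $P$ acts cocompactly on a subtree $T_P$. If a vertex $w$ is not in $T_P$, then $P\cap G_w=P\cap G_e$ for an edge $e$ at $w$. If $w\in T_P$, then $P\cap G_w$ is generated by a finite set and finitely many groups $P\cap G_e$ with $e$ at $w$. It follows that $\calp'|_R$ consists of finitely many $R$-conjugacy classes. Moreover, each of its members is generated by a finite set and the stabilizers of finitely many edges at $v$.

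Choose representatives of these classes. Let $X\subset R$ be a finite set containing the corresponding finite sets and a large subset of each of the corresponding edge stabilizers. We also require $\langle X\rangle\notin\cala$, so that $v$ is the only vertex fixed by $X$.

An automorphism $\beta$ of $G$ fixing $X$ pointwise fixes $v$. It also fixes each of the chosen edges, because a large set fixes at most one edge at $v$. Hence $\beta$ preserves the chosen representatives, and so it preserves $\calp'|_R$.

Now let $\alpha,\alpha'\in A_v$ satisfy $\tau_g\alpha|_X=\alpha'|_X$. Applying the above to $\beta={\alpha'}\m\tau_g\alpha$, we see that $g\in R$ and $\alpha(\calp'|_R)=\alpha'(\calp'|_R)$. Lemma~\ref{finorb} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{inv}}

\begin{proof}[Proof of Proposition~\ref{key}]
If $v$ is QH, then $G_v$ is hyperbolic and its incident edge groups form an almost malnormal family of virtually cyclic subgroups. So $G_v$ is hyperbolic relative to them \cite[Thm.~7.11]{Bow}. Collapse the edges of $T$ having no QH endpoint. By (R5), the infinite stabilizers of the non-QH vertices of the resulting tree form a peripheral structure $\calp'$.

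Take $k$ as in Lemma~\ref{stab}. By (R2), the infinite groups $Q=P\cap P'$, with $P\in\calp_k$ and $P'\in\calp'$, form a peripheral structure. Each $Q$ preserves a subtree $Y\subset T$ with no QH vertex. By the choice of $k$, all vertex stabilizers for the action of $Q$ on $Y$ belong to $\cala$.

Collapse the edges of $Y$ whose stabilizer in $Q$ is large. The new vertex stabilizers are still in $\cala$. Indeed, two adjacent collapsed edges have stabilizers in a common member of $\cala$. So all edge stabilizers in a collapsed component lie in one maximal member of $\cala$, and the stabilizer of the component normalizes this member, hence lies in it.

Thus $Q$ acts on a tree with finite edge stabilizers and with vertex stabilizers in $\cala$. Applying (R5) and (R2), and deleting virtually cyclic members, we get a peripheral structure $\calq\subset\cala$ on $G$.

Let $H\in\cala$ be not virtually cyclic. It belongs to $\calh$, so it is $\calp_k$-parabolic and fixes a vertex of $T$, which cannot be QH. It therefore lies in one of the groups $Q$ and fixes a vertex of the corresponding $Y$. So $H$ is $\calq$-parabolic. Since no member of $\calq$ properly contains another, $\calq$ is exactly the family in the statement.
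\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
Delete the finite members of $\calp$, and choose $M$ so that $\calp$ is an $M$-structure. By Linnell's accessibility \cite{Lin}, $G$ splits (possibly trivially) over groups of order at most $2M$, with vertex groups which do not split over such groups. The infinite vertex stabilizers are permuted by $\Aut(G)$, and they form a peripheral structure by (R5).

Choose one such stabilizer $L$ in each $\Aut(G)$-orbit. Choose automorphisms $\alpha_1,\dots,\alpha_r$ so that the groups $\alpha_j(L)$ represent the conjugacy classes in this orbit. By Lemma~\ref{meet}, $\bigwedge_j\alpha_j\m(\calp)|_L$ is an $M$-structure on $L$. Proposition~\ref{key} gives an $\Aut(L)$-invariant structure $\calq_L$ on $L$ whose members are infinite and parabolic for every $\alpha_j\m(\calp)$.

Let $\calq$ consist of the images of the members of all the $\calq_L$'s under all automorphisms of $G$. Those contained in $\alpha_j(L)$ form exactly $\alpha_j(\calq_L)$, so they are $\calp$-parabolic. By (R2), $\calq$ is a peripheral structure, and it is invariant by construction.
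\end{proof}

\section{A criterion for residual properties}\label{scrit}

\subsection{Completions}

Let $K$ be finitely generated and virtually residually $\calc$. Every finite index subgroup contains a finite index subgroup $K^0$ which is characteristic in $K$ and residually $\calc$. Having chosen $K^0$, we denote by $\hat K$ the completion of $K$ with respect to the characteristic subgroups $L$ of $K^0$ with $K^0/L\in\calc$.

The group $\hat K$ contains $K$, and the pro-$\calc$ completion $\hat K^0$ of $K^0$ is open in it. Automorphisms of $K$ extend to $\hat K$. The group $\Aut(\hat K)$ is profinite and virtually pro-$\calc$ \cite[Chapter~5]{DDMS}.

In what follows, a \emph{surface group} is the fundamental group of a closed orientable surface of genus at least $2$. The next lemma is close in spirit to \cite[Thm.~1.6]{MO}.

\begin{lem}\label{selfnorm}
Suppose that $K$ has infinitely many ends or is virtually a surface group. If $K^0$ lies in a suitable finite index subgroup, then $K$ is its own normalizer in $\hat K$.
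\end{lem}

\begin{proof}
Since $\hat K=K\hat K^0$, it suffices to show that any $u\in\hat K^0$ normalizing $K^0$ belongs to $K^0$. By Stallings' theorem, we may assume that $K^0$ is a non-trivial free product or a surface group.

Suppose that $K^0=U*V$. Then $\hat K^0$ is the free pro-$\calc$ product of $\hat U$ and $\hat V$. Take $1\ne a\in U$ and let $w=uau\m\in K^0$. Retracting onto $\hat U$ shows that $w$ is not conjugate into $V$.

If $w$ had cyclically reduced length at least $2$, it would have infinite order in $\bar U*\bar V$ for suitable quotients $\bar U,\bar V\in\calc$. This is impossible: $\bar U*\bar V$ is residually $\calc$, and in its completion the image of $w$ is conjugate to an element of $\bar U$. So $w$ is conjugate into $U$ by an element of $K^0$.

As $\hat U$ is malnormal in $\hat K^0$ \cite[Thm.~9.1.12]{RZ}, we get $u=ku_1$ with $k\in K^0$ and $u_1\in\hat U$. Symmetrically, $u=k'u_2$ with $k'\in K^0$ and $u_2\in\hat V$. Applying the retraction onto $\hat U$ to $u_1=k\m k'u_2$ gives $u_1\in U$, so $u\in K^0$.

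If $K^0$ is a surface group, it is conjugacy $p$-separable for all $p$ \cite{Par}, so conjugation by $u$ preserves each conjugacy class of $K^0$. It is therefore an inner automorphism of $K^0$ \cite{Gro}. Since $\hat K^0$ has trivial center \cite{And}, $u\in K^0$.
\end{proof}

We say that $H\leqslant K$ is a \emph{persistent retract} if there is a finite index subgroup $K^1$ such that $H\cap K^0$ is a retract of $K^0$ for every finite index subgroup $K^0\leqslant K^1$. Taking preimages under the retraction of $K^1$, we can then force $H\cap K^0$ into any given finite index subgroup of $H$.

\begin{lem}\label{retr}
The following subgroups of $K$ are persistent retracts:
\begin{enumerate}
\item finite index subgroups;
\item vertex stabilizers for actions on trees with finite edge stabilizers;
\item virtually cyclic subgroups, if $K$ is virtually free or virtually a surface group.
\end{enumerate}
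\end{lem}

\begin{proof}
The first case is clear. In the second, restrict to a cocompact subtree containing the vertex, and take $K^1$ normal and acting freely on its edges. Then $H\cap K^0$ is a free factor of $K^0$.

In the third case we may assume that $H$ is infinite. If $K$ is virtually free, M.~Hall's theorem makes $H\cap K^1$ a free factor of some $K^1$, and then $H\cap K^0$ is a free factor of $K^0$. In the surface case, by \cite{Sco} we may arrange that $H\cap K^1$ is generated by a non-separating simple closed curve. Its elevations to finite covers are again simple and non-separating, so they generate retracts.
\end{proof}

\subsection{Automorphisms acting on a graph}

Let $G$ be a group and $\Inn(G)\leqslant A\leqslant\Aut(G)$. We consider a connected oriented graph $\calb$ with actions of $G$ and $A$, such that $\alpha(gc)=\alpha(g)\alpha(c)$ and $\tau_g$ acts as $g$. An $A$-invariant set of vertices is given, and its elements are called \emph{rigid}.

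A vertex $x$ is an \emph{anchor} if it is rigid, or is incident to an edge with finite stabilizer, or if $G_x$ is finite, has infinitely many ends, or is virtually a surface group.

\begin{prop}\label{crit}
Assume that $\calb/G$ is finite with no oriented cycle, and that:
\begin{enumerate}
\item if $x$ is rigid, then no edge starts at $x$, the center of $G_x$ is finite, the stabilizer $A_x$ has finite image in $\Out(G_x)$, and elements of $A_x$ acting trivially on $G_x$ fix every edge at $x$;
\item if $x$ is not rigid, then $G_x$ is finitely generated and virtually residually $\calc$, and stabilizers of edges ending at $x$ are persistent retracts of $G_x$;
\item from every vertex there is an oriented path, possibly trivial, to an anchor.
\end{enumerate}
Then $A/\Inn(G)$ is virtually residually $\calc$.
\end{prop}

\begin{proof}
Passing to a finite index subgroup, we may assume that $A$ acts trivially on $\calb/G$, and that $A_x$ induces inner automorphisms of $G_x$ for rigid $x$.

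Let $\Lambda$ be a set of representatives of the $G$-orbits of cells (vertices and edges). For each edge $e\in\Lambda$ and each of its endpoints, choose $s\in G$ sending this endpoint to a vertex $x\in\Lambda$. We call $i=(e,s,x)$ an \emph{incidence} at $x$, and let $j_i:G_e\to G_x$ be conjugation by $s$. A cell is \emph{free} if it is neither a rigid vertex nor an edge ending at one.

\emph{Step 1: choosing completions.} We choose subgroups $G_x^0$ for the free vertices $x\in\Lambda$, always treating the origin of an edge before its terminus. We require that Lemma~\ref{selfnorm} apply whenever $G_x$ is of one of the types considered there. If $e$ has terminal incidence $i$ at $x$ and initial incidence $i'$ at $y$, we also require that $j_i(G_e)\cap G_x^0$ be a retract of $G_x^0$, and that $j_i\m(G_x^0)\leqslant j_{i'}\m(G_y^0)$. This is possible by (2).

Let $\hat G_e$ be the closure of $G_e$ in $\hat G_x$, identifying $G_e$ with its image under $j_i$. A retract of $G_x^0$ is closed in the pro-$\calc$ topology, and the topology induced on it is its own pro-$\calc$ topology. Hence
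\begin{equation}\label{closed}
\hat G_e\cap G_x=G_e,
\end{equation}
and $j_{i'}$ extends continuously to a map $\hat G_e\to\hat G_y$.

\emph{Step 2: a homomorphism.} The group $\Gamma=G\rtimes A$ acts on $\calb$. Let $\tilde A$ be the group of families $\gamma=(\gamma_c)_{c\in\Lambda}$ such that:
\begin{itemize}
\item $\gamma_c\in\Gamma$ fixes $c$, and all the $\gamma_c$'s have the same image $\pi(\gamma)$ in $A$;
\item if $x$ is rigid, then $\gamma_x$ centralizes $G_x$, and $s\gamma_es\m=\gamma_x$ for each incidence $(e,s,x)$.
\end{itemize}
By (1), and because an edge has at most one rigid endpoint, $\pi:\tilde A\to A$ is onto. Its kernel is $U=U_0\times\prod_{c\text{ free}}G_c$, where $U_0$ is the finite product of the centers of the rigid vertex groups.

For an incidence $i=(e,s,x)$, put $a_i(\gamma)=s\gamma_es\m\gamma_x\m\in G_x$. We have
$$a_i(\gamma\gamma')=a_i(\gamma)\cdot\gamma_x\,a_i(\gamma')\,\gamma_x\m.$$
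Let $I_x$ be the set of incidences at $x$. Recording the elements $a_i(\gamma)$, and the action of $\gamma_x$ on $G_x$ by conjugation, defines a homomorphism
$$\Phi:\tilde A\to\prod_{x\text{ free}}\hat G_x^{\,I_x}\rtimes\Aut(\hat G_x),$$
whose target is a virtually pro-$\calc$ profinite group.

The element $(g\m,\tau_g)\in\Gamma$ centralizes $G$ and acts trivially on $\calb$. So the corresponding constant family belongs to $\ker\Phi$, and it projects to $\tau_g$. Therefore $\Phi$ induces a homomorphism
$$A/\Inn(G)\longrightarrow\overline{\Phi(\tilde A)}\big/\,\overline{\Phi(U)}.$$
It suffices to prove that this map is injective.

\emph{Step 3: injectivity.} Suppose that $\Phi(\gamma)\in\overline{\Phi(U)}$. By Step 1, $\Phi|_U$ extends continuously to the compact group $\hat U=U_0\times\prod_{c\text{ free}}\hat G_c$. So $\Phi(\gamma)=\Phi(u)$ for some $u=(u_c)\in\hat U$. For a free vertex $x$ this implies that
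\begin{equation}\label{gauge}
u_x\text{ normalizes }G_x,\quad\text{and}\quad j_i(u_e)u_x\m\in G_x\text{ for each incidence }i=(e,s,x).
\end{equation}

Call a cell $c$ \emph{discrete} if $u_c\in G_c$. Cells which are not free are discrete, and so are cells with finite stabilizer. By \eqref{gauge}, the endpoints of a discrete edge are discrete. Together with Lemma~\ref{selfnorm}, this shows that all anchors are discrete.

If the terminus of an edge is discrete, then \eqref{gauge} and \eqref{closed} show that the edge is discrete, hence so is its origin. By (3), all cells are discrete, that is, $u\in U$. Replacing $\gamma$ by $\gamma u\m$, we may assume that $\Phi(\gamma)=1$.

Now $\gamma_x$ centralizes $G_x$ for every vertex $x\in\Lambda$, and $s\gamma_es\m=\gamma_x$ for every incidence. The first property allows us to define $\gamma_{gx}=g\gamma_xg\m$ on all vertices of $\calb$. By the second, this equivariant function takes the same value at both ends of every edge. Since $\calb$ is connected, the function is constant, so its value $(h,\pi(\gamma))$ centralizes $G$. This means that $\pi(\gamma)=\tau_h\m$ is inner.
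\end{proof}

\section{Conclusion}\label{sconc}

\subsection{Proof of Theorem~\ref{main}}

Assertion (1) follows from (2), applied to the structure $\calq$ given by Theorem~\ref{inv}. So we prove (2). We may assume that $G$ is not virtually cyclic, since $\Out(G)$ is finite otherwise, and that the members of $\calp$ are infinite.

By (R4), there are finitely many conjugacy classes of finite subgroups whose normalizer is two-ended and not parabolic. We add to $\calp$ the maximal virtually cyclic subgroups containing these normalizers, using (R3). The hypotheses are preserved, and $\Aut(G;\calp)$ can only grow. We may therefore assume that
\begin{equation}\label{twoend}
\text{a two-ended normalizer of a finite subgroup is parabolic.}
\end{equation}
Set $A=\Aut(G;\calp)$. We construct a graph to which Proposition~\ref{crit} applies.

\subsubsection*{The ingredients}
Let $S$ be a reduced Stallings--Dunwoody tree relative to $\calp$. Its edge stabilizers are finite, and its vertex stabilizers do not split over finite groups relative to $\calp$. All such trees have the same edge and vertex stabilizers \cite[Section~2]{GL2}, so these are permuted by $A$. Because $S$ is reduced and its edge stabilizers are finite, no vertex stabilizer is properly contained in another.

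Let $\calf$ be the set of edge stabilizers and finite vertex stabilizers of $S$. For $F\in\calf$, the group $N_G(F)$ is finitely generated and virtually residually $\calc$. For edge stabilizers this is our hypothesis. Any other $F\in\calf$ is a vertex stabilizer fixing a single vertex, so it equals its normalizer.

If $G_v$ is infinite, it is hyperbolic and one-ended relative to the members of $\calp$ that it contains. Let $T_v$ be its canonical elementary JSJ tree (\cite{GL2}; see \cite[Section~4.2]{LM}). If $G_v$ is parabolic, $T_v$ is a single elementary vertex. The group $A$ acts on the disjoint union of the trees $T_v$, and we use the following properties.
\begin{itemize}
\item Each edge joins an elementary vertex to a non-elementary one, and distinct edges at a non-elementary vertex have distinct stabilizers.
\item Elementary vertex stabilizers are members of $\calp$ or virtually cyclic.
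\item A non-elementary vertex $x$ is rigid or QH. If it is rigid, $A_x$ has finite image in $\Out(G_x)$ \cite[Thm.~3.9 and Prop.~4.1]{GL2}. If it is QH, then $G_x$ is a finite extension of a non-abelian free group or of a surface group, acts properly on the hyperbolic plane, and has virtually cyclic incident edge groups.
\end{itemize}

\subsubsection*{The graph}
The vertices of $\calb$ are the members of $\calf$, on which $G$ acts by conjugation, and the vertices of the trees $T_v$. The rigid vertices of $\calb$ are those of the $T_v$'s. There are three kinds of edges.
\begin{enumerate}
\item[(a)] The edges of the $T_v$'s, oriented away from their elementary endpoint.
\item[(b)] An edge $F\to F'$ whenever $F\subsetneq F'$ in $\calf$.
\item[(c)] Edges associated to the pairs $(F,v)$ with $F\in\calf$, $F\leqslant G_v$ and $G_v$ infinite. If the fixed set of $F$ in $T_v$ is a single elementary vertex $x$, we put an edge $x\to F$. Otherwise $F$ fixes a non-elementary vertex $x\in T_v$. We choose one such $x$ for one pair in each $G$-orbit of pairs, and put in all the $A$-images of the edge $F\to x$.
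\end{enumerate}

In (c), $F$ is not a vertex stabilizer of $S$, so it fixes an edge, hence an edge at $v$. There are therefore finitely many $G$-orbits of pairs $(F,v)$. Each $A$-orbit of edges $F\to x$ is a finite union of $G$-orbits. Indeed, $A_x$ has finite image in $\Out(G_x)$ if $x$ is rigid, and $G_x$ has finitely many conjugacy classes of finite subgroups if $x$ is QH. So $\calb/G$ is finite.

There is no oriented cycle in $\calb/G$. To see this, list the elementary vertices first, then the members of $\calf$ by increasing order, then the non-elementary vertices.

For a vertex $v$ of $S$, let $\calb_v$ be $T_v$ if $G_v$ is infinite, and the vertex $G_v\in\calf$ otherwise. Any $F\in\calf$ fixing $v$ belongs to $\calb_v$ or is adjacent to it. Applying this to edge stabilizers of $S$ shows that $\calb$ is connected.

\subsubsection*{The three conditions}
For condition (1) of Proposition~\ref{crit}, note that a non-elementary subgroup has finite center. An element of $A_x$ acting trivially on $G_x$ fixes the edges of type (a) at $x$, since they are determined by their stabilizers. It fixes the edges $F\to x$ because $F\leqslant G_x$.

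For (2), all non-rigid vertex stabilizers are finitely generated and virtually residually $\calc$. We check the edges using Lemma~\ref{retr}.
\begin{itemize}
\item An edge of type (a) ending at a QH vertex has virtually cyclic stabilizer.
\item The stabilizer of an edge $F\to x$, with $x$ QH, is $N_{G_x}(F)$. It preserves the fixed set of $F$ in the hyperbolic plane, which is a point, a line or the whole plane. So it is virtually cyclic or has finite index in $G_x$.
\item The stabilizer of an edge $F\to F'$ has finite index in $N_G(F')$.
\item The stabilizer of an edge $x\to F$, with $x\in T_v$, is $N_G(F)\cap G_v$. This is a vertex stabilizer for the action of $N_G(F)$ on $S$.
\end{itemize}

For (3), non-elementary vertices of the $T_v$'s are anchors. An elementary vertex $x\in T_v$ is the origin of an edge of type (a), unless $T_v$ is a point. In that case $G_v\ne G$, so some edge $e$ of $S$ contains $v$, and $\calb$ has an edge $x\to G_e$. It thus suffices to show that every $F\in\calf$ is an anchor.

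This is clear if $N=N_G(F)$ is finite or has infinitely many ends. Otherwise $N$ is one-ended or, by \eqref{twoend}, parabolic. In both cases it fixes a vertex $v$ of $S$, and $G_v$ is infinite. As above, $F$ fixes an edge of $S$, hence a vertex $w\ne v$.

If $G_w$ is infinite, an edge of type (c) joins $F$ to $T_w$, and its stabilizer lies in the finite group $G_v\cap G_w$. If $G_w$ is finite, it is not contained in $G_v$, so it differs from $F$ and there is an edge $F\to G_w$. The stabilizer of this edge fixes $v$ and preserves the fixed subtree of $G_w$, which does not contain $v$. It therefore fixes an edge of $S$ and is finite. In both cases $F$ is an anchor.

Proposition~\ref{crit} now shows that $\Out(G;\calp)$ is virtually residually $\calc$. \qed

\subsection{Proof of Theorem~\ref{sharp}}\label{conv}

The centralizers in the statement are finitely generated: centralizers of finite subgroups of a hyperbolic group are quasiconvex, and in the torsion-free case $Z_G(F)=G$. So the condition is sufficient by Theorem~\ref{main}.

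Conversely, assume that $\Out(G)$ is virtually residually $\calc$. Let $S$ be the Bass--Serre tree of a one-edge splitting over a finite group $F$. All edges fixed by $F$ have stabilizer equal to $F$, so $Z_G(F)$ acts cocompactly on the fixed subtree of $F$, with finite edge stabilizers. The fundamental group of a finite graph of virtually residually $\calc$ groups with finite edge groups is virtually a free product of residually $\calc$ groups, hence is virtually residually $\calc$. So it suffices to consider the vertex stabilizers $Z_{G_w}(F)$.

If $G_w$ is elementary there is nothing to prove. Otherwise its center $Z(G_w)$ is finite. Twisting around an edge at $w$ with stabilizer $F$ defines a homomorphism $Z_{G_w}(F)\to\Out(G)$. By the presentation of the group of twists (\cite{Lev}; see \cite[Section~4.3]{LM}), its kernel lies in the finite group $Z(G_w)Z(F)$.

So far we have made no assumption on torsion: each $Z_{G_w}(F)$ is virtually residually $\calc$ modulo a finite normal subgroup. When $G$ is virtually torsion-free, a finite index subgroup of $Z_{G_w}(F)$ meets the kernel trivially and embeds in $\Out(G)$. This proves necessity. The last sentence of the theorem follows from Stallings' theorem. \qed

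\subsection{Proof of the corollaries}

Corollary~\ref{oneend} is the case of Theorem~\ref{main}(1) in which $G$ splits over no finite group.

We turn to Corollary~\ref{cors}. Assertion (1) is clear for virtually cyclic groups, and follows from Corollary~\ref{oneend} for one-ended groups. For groups with infinitely many ends it is proved in \cite{MO,LM}; it is also the case of Proposition~\ref{crit} in which $\calb$ is a point.

For (2), virtually polycyclic groups embed in some $GL_n(\mathbb Z)$, so they are virtually residually $p$-finite for every $p$, and Corollary~\ref{oneend} applies. A group which is residually $p$-finite for two different primes is torsion-free.

For (3), Genevois and Horbez \cite[Thm.~1.3]{GeH} prove that $\Aut(G;\calq)$ is acylindrically hyperbolic whenever $G$ is not virtually cyclic and is hyperbolic relative to a finite family $\calq$ of proper finitely generated subgroups. For the family given by Theorem~\ref{inv}, this group is $\Aut(G)$. \qed

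\end{document}
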